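# A short proof of finiteness for the rank one exceptional theta correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakić, Loke and Savin proved finite length and a multiplicity bound for the theta lifts of the dual pairs $G\times G_2$, with $G$ of real rank one, in the quaternionic exceptional groups. We deduce their theorem, uniformly in the four groups, from the quadratic equations of a highest weight cone. The same equations give the explicit form of the bound. No previously known theta correspondence and no correspondence of infinitesimal characters is used. We also show that the explicit bound needs a correction for one compact type in $F_4$.

## 1. Results

Let $\mathbb D=\mathbb R,\mathbb C,\mathbb H,\mathbb O$, of dimension $d=1,2,4,8$. Let $J$ be the Jordan algebra of $3\times3$ hermitian matrices over $\mathbb D$ with identity $\operatorname{diag}(1,-1,-1)$. The group $G=\operatorname{Aut}(J)$ has real rank one, with maximal compact subgroup
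$$K=\mathrm O(2),\quad \mathrm U(2)\rtimes\mathbb Z/2,\quad (\mathrm{Sp}(2)\times \mathrm{Sp}(1))/{\pm1},\quad \mathrm{Spin}(9).$$
Let $G'$ be the simply connected cover of split $G_2$, with $K'=\mathrm{SU}(2)_{\rm short}\times \mathrm{SU}(2)_{\rm long}$. Its types are $S^a\boxtimes S^b$, where $S^a=S^a\mathbb C^2$. Lie algebras are complexified, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $\mathfrak g'=\mathfrak k'\oplus\mathfrak p'$ are the Cartan decompositions.

These groups form a dual pair in the quaternionic form of $\mathfrak e=\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$. Let $\Omega$ be the Harish-Chandra module of the minimal representation. As in [BLS], $K$ acts trivially on its lowest type.

For an irreducible $(\mathfrak g,K)$-module $\pi$, the maximal $\pi$-isotypic quotient of $\Omega$ is $\pi\otimes\Theta(\pi)$. For a $K$-type $\tau$, put $\Theta(\tau)=\operatorname{Hom}_K(\tau,\Omega)$. Define $\Theta(\pi')$ and $\Theta(\tau')$ likewise for $G'$.

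**Theorem A.** *For every $K$-type $\tau$, the $\mathfrak g'$-module $\Theta(\tau)$ is generated by a finite-dimensional $K'$-submodule $F_\tau$. For every $K'$-type $\tau'$, the $\mathfrak g$-module $\Theta(\tau')$ is finitely generated. For irreducible $\pi$ and $\pi'$, the modules $\Theta(\pi)$ and $\Theta(\pi')$ have finite length, and for any such $F_\tau$,*
$$\dim\operatorname{Hom}_K(\Theta(\pi'),\tau)\le\dim\operatorname{Hom}_{K'}(F_\tau,\pi').\tag{1}$$

To make $F_\tau$ explicit, recall that $K$ centralizes a subalgebra $\mathfrak{so}_7\supset\mathfrak g'$, with real form $\mathfrak{so}(4,3)$. Its compact types are representations of $\mathrm{SL}(U)\times \mathrm{SL}(A)\times \mathrm{SL}(B)$, where $U,A,B$ are two-dimensional, $\mathrm{SL}(U)$ is the quaternionic factor, and $\mathrm{SL}(B)=\mathrm{Spin}_3$. The *lowest type* of a module is its smallest $\mathrm{SL}(U)$-isotypic component.

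In the table, $m,n,i,j$ are nonnegative integers, and $[\lambda_1,\lambda_2]$ is the representation of $\mathrm O(d+1)$ with that Young diagram. Different quadruples give different $K$-types.

| $d$ | conditions | $\tau$ |
|---|---|---|
| 8 | none | $m\varpi_1+i\varpi_2+j\varpi_3+n\varpi_4$ |
| 4 | $ij=0$ | $(m+n+2i+j,\ m+j)\boxtimes S^{n+2j}$ |
| 2 | $i=mj=0,\ n+j>0$ | induced from the $\mathrm U(2)$-type $(m+n+j,\ j-m)$ |
| 2 | $n=j=0,\ i\le1$ | $[m+i,i]$, through $K\to \mathrm O(3)$ |
| 1 | $i=j=0,\ n\le1$ | weights $\pm(2m+n)$; trivial if $m=n=0$ |
| 1 | $m=n=j=0,\ i=1$ | $\det$ |

**Theorem B.** *The $K$-types of $\Omega$ are exactly those in the table. Put $k=m+n+2i+2j$. Then $\Theta(\tau)$ is an irreducible $\mathfrak{so}_7$-module with lowest type $S^{d+k}U\otimes S^mA\otimes S^nB$. Unless $d=1$ and $\tau$ is trivial, this type generates $\Theta(\tau)$ over $\mathfrak g'$, so one may take*
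$$F_\tau=(S^{d+k}\otimes S^n)\boxtimes S^m .$$
*In the remaining case one may take $F_\tau=(S^1\boxtimes S^0)\oplus(S^0\boxtimes S^1)$, and (1) fails for some $\pi'$ if the second summand is omitted.*

### Previous work and what is new

Apart from the assertion about $\Theta(\tau')$, Theorem A is the main theorem of Bakić–Loke–Savin [BLS, Theorem 1.1 and Corollary 2.5]. The lowest types in Theorem B are also theirs. Their proof, the only one I know, uses:

- the Zuckerman functor construction of quaternionic modules and filtrations of their restrictions;
- four previously computed correspondences with $\mathrm{Spin}(4,4)$, due mainly to Loke;
- a separate descent to $\mathrm{Spin}(4,3)$ in each case;
- the correspondences of infinitesimal characters from [HPS, Li].

None of these is used here. The only input about $\Omega$ is Gross and Wallach's theorem that it is irreducible and unitarizable, with their list of compact types.

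Working in the graded module goes back to Howe [H]. Loke and Savin [LS] use it to prove finiteness for pairs in the *split* groups $E_n$, together with matrix coefficient estimates, counts of invariants, and infinitesimal characters. Savin [S1, S2] finds generators for certain split pairs by computing linear sections of cones. These papers do not treat the present pairs.

The new steps are Lemma 1, which gives Theorem A without any branching law, and Proposition 2, which gives all four lists from one Casimir inequality. The formal deduction of (1) and the surjectivity in Lemma 3 are from [BLS]; we prove both.

The exception in Theorem B is also new. In [BLS, §2.3] the lowest type is said to generate in all cases. However, the result invoked there, their Theorem 5.1, assumes that their parameter $s=d+k+2$ is at least $4$, and in this one case it is $3$.

## 2. The graded module and its equations

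### The Lie algebra

Tits' construction reads $\mathfrak e=\mathfrak g\oplus\mathfrak g'\oplus(\mathbb C^7\otimes J_0)$, where $J_0$ is the complexified trace-zero part of $J$. Under $K$,
$$J_0=\mathbb C\oplus N\oplus\Delta,\qquad \mathfrak k=\mathfrak{so}(N)\oplus\mathfrak t,\qquad \mathfrak t=0,\ \mathbb C,\ \mathfrak{sl}_2,\ 0 .$$
Here $N$ is a quadratic space of dimension $d+1$, and $\Delta\cong\mathfrak p$ is a Clifford module for $N$ of dimension $2d$. Regrouping gives the standard spinor model (see [A] and [B, §4]):
$$\mathfrak e=\mathfrak{so}(\mathbb C^7\oplus N)\oplus\mathfrak t\oplus(\mathbb C^8\otimes\Delta).$$
The orthogonal algebra acts on the last summand through the even Clifford algebra. The subalgebra $\mathfrak g'\subset\mathfrak{so}_7$ is the stabilizer of a non-null spinor $\epsilon\in\mathbb C^8$, and $\mathfrak p=\epsilon\otimes\Delta$.

Under $\mathfrak{so}_4\oplus\mathfrak{so}_3$,
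$$\mathbb C^7=(U\otimes A)\oplus S^2B,\qquad \mathbb C^8=(U\otimes B)\oplus(A\otimes B).$$
The spinor $\epsilon$ lies in $U\otimes B$ and identifies $U$ with $B$. The short factor of $K'$ acts diagonally on $U=B$, and the long factor acts on $A$. The Cartan involution of $\mathfrak e$ is the product of those of $G$ and $G'$, and equals $-1\in \mathrm{SL}(U)$.

Put
$$L=S^2B\oplus N,\qquad \Sigma=B\otimes\Delta,\qquad \mathfrak l=\mathfrak{so}(L)\oplus\mathfrak t .$$
The Cartan decomposition is then $\mathfrak e=(\mathfrak{sl}(U)\oplus\mathfrak m)\oplus(U\otimes V)$, where
$$\mathfrak m=\mathfrak{sl}(A)\oplus\mathfrak l\oplus(A\otimes B\otimes\Delta),\qquad V=(A\otimes L)\oplus\Sigma .$$
Here $\mathfrak m=\mathfrak{sp}_6,\mathfrak{sl}_6,\mathfrak{so}_{12},\mathfrak e_7$, and $V$ is an irreducible $\mathfrak m$-module with a symplectic form $\omega$. We identify spaces with their duals using the invariant forms.

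Choose a basis of $A$ and write points of $V$ as
$$x=(v_1,v_2,s),\qquad v_\alpha=q_\alpha+w_\alpha,\quad q_\alpha\in S^2B\cong\mathfrak{sl}(B),\quad w_\alpha\in N,\quad s\in\Sigma .$$
Up to nonzero constants in its two terms, Clifford multiplication is
$$(q+w)\cdot(b\otimes\delta)=qb\otimes\delta+b\otimes w\delta.$$
Viewed as linear functions of $u\otimes x\in U\otimes V$:

- $\mathfrak p'$ is spanned by the coefficients of the binary cubics $uq_1$ and $uq_2$;
- $\mathfrak p$ is spanned by the coordinates of the contraction $\langle u,s\rangle\in\Delta$.

### The cone

Let $X\subset V$ be the closure of the orbit of a highest weight vector. Its coordinate ring $R=\bigoplus R_k$ is a domain, and $R_k$ is the $k$-th Cartan power of $V$. We have $S^2V=R_2\oplus\mathfrak m$; the dimensions are $84+21$, $175+35$, $462+66$ and $1463+133$.

So the quadrics vanishing on $X$ are $\omega(Yx,x)$, for $Y\in\mathfrak m$. The three summands of $\mathfrak m$ give
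$$(v_\alpha,v_\beta)=0,\tag{Q1}$$
$$2(Yv_1,v_2)+\omega(Ys,s)=0\qquad(Y\in\mathfrak l),\tag{Q2}$$
$$v_\alpha\cdot s=0.\tag{Q3}$$

### The minimal representation

By Gross and Wallach [GW], $\Omega$ is irreducible and unitarizable, and as an $\mathfrak{sl}(U)\oplus\mathfrak m$-module
$$\Omega=\bigoplus_{k\ge0}\Omega_k,\qquad \Omega_k=S^{d+k}U\otimes R_k .$$
By the Clebsch–Gordan rule, $U\otimes V$ maps $\Omega_k$ into $\Omega_{k-1}\oplus\Omega_{k+1}$. A Cartan product has multiplicity one, so the second component is a scalar times multiplication. The scalar is nonzero, since otherwise $\Omega_{\le k}$ would be a submodule.

Filter $\Omega$ by the $\Omega_{\le k}$. After rescaling,
$$\operatorname{gr}\Omega=\bigoplus_k S^{d+k}U\otimes R_k\subset\mathbb C[U\times X],\tag{2}$$
with $U\otimes V$ acting by multiplication. This module is generated by $\Omega_0$, which $K$ fixes, so (2) is $K$-equivariant. In particular, $\operatorname{gr}\Omega$ is a finitely generated module over the coordinate ring of the closed cone
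$$Z=\{u\otimes x: u\in U,\ x\in X\}.$$

## 3. Proof of Theorem A

Say that a Lie algebra *contracts* $z$ if $z$ is a sum of eigenvectors, with positive eigenvalues, for one of its elements. Every invariant polynomial without constant term then vanishes at $z$.

**Lemma 1.** *Let $z\in Z$.*

*(a) If $\mathfrak p'$ vanishes at $z$, then $\mathfrak k$ contracts $z$.*

*(b) If $\mathfrak p$ vanishes at $z$, then $\mathfrak k'$ contracts $z$.*

*Proof.* We may assume $z=u\otimes x\neq0$.

(a) The cubics $uq_\alpha$ vanish, so $q_1=q_2=0$. By (Q1) and (Q3), the span $I$ of $w_1,w_2$ is isotropic and annihilates $s$.

Suppose $I\ne0$. Take the element of $\mathfrak{so}(N)$ acting by $1$ on $I$, by $-1$ on a dual isotropic subspace, and by $0$ on the orthogonal complement of their sum. It acts by $\frac12\dim I$ on spinors annihilated by $I$, so it contracts $z$.

Suppose $I=0$. Write $s=(\delta_1,\delta_2)\in\mathfrak p^2$, say with $\delta_1\neq0$. Equation (Q2), for $Y\in\mathfrak{sl}(B)$ and for $Y\in\mathfrak k$, gives $(\delta_1,\delta_1)=0$ and $[\delta_1,\delta_2]=0$. In real rank one the quadratic form generates $\mathbb C[\mathfrak p]^K$. So $\delta_1$ is nilpotent and lies in an $\mathfrak{sl}_2$-triple $(h,\delta_1,f)$ with $h\in\mathfrak k$ and $f\in\mathfrak p$ [KR].

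Since $\delta_2$ commutes with $\delta_1$, its $h$-weights are nonnegative, and its weight zero part centralizes the triple. By rank one, the centralizer in $\mathfrak p$ of the semisimple element $\delta_1+f$ is the line it spans. That line does not centralize $h$, so the weight zero part vanishes. Thus $h$ contracts $z$.

(b) Now $s=u\otimes\delta$ for some $\delta\in\Delta$. If $\delta=0$, then (Q2) gives $v_1\wedge v_2=0$. So $x$ is a pure tensor in $A\otimes L$, and $\mathfrak{sl}(A)$ contracts $z$.

If $\delta\ne0$, then (Q3) reads $q_\alpha u\otimes\delta+u\otimes w_\alpha\delta=0$. Hence each $q_\alpha\in\mathfrak{sl}(B)$ preserves the line $\mathbb Cu$. Take an element of the short $\mathfrak{sl}_2$ for which $u$ has weight $1$. Then $q_\alpha$ has weights $\ge0$, $w_\alpha$ has weight $0$, and $s$ has weight $1$. So $u\otimes x$ has weights $\ge1$. ∎

We use Hilbert's finiteness theorem in the following form. Let a reductive group act rationally on a finitely generated commutative algebra, and compatibly on a finitely generated module. Then the algebra of invariants is finitely generated, and each multiplicity space of the module is finitely generated over it.

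Apply this to $K_{\mathbb C}$ acting on
$$\mathcal A=\mathbb C[Z]/(\mathfrak p'),\qquad \mathcal M=\operatorname{gr}\Omega/\mathfrak p'\operatorname{gr}\Omega .$$
By Lemma 1(a) and the Nullstellensatz, the invariants of positive degree in $\mathcal A$ are nilpotent. Hence $\mathcal A^K$ is finite-dimensional, and so is
$$\operatorname{Hom}_K(\tau,\mathcal M)=\operatorname{gr}\Theta(\tau)/\mathfrak p'\operatorname{gr}\Theta(\tau).$$
By induction on degree, $\operatorname{Hom}_K(\tau,\Omega_{\le k})$ generates $\Theta(\tau)$ over $\mathfrak g'$ for large $k$. The same argument with Lemma 1(b) shows that $\Theta(\tau')$ is finitely generated over $\mathfrak g$.

Apply $\operatorname{Hom}_K(\tau,-)$ to the quotients defining the big lifts. We get surjections
$$\Theta(\tau)\to\operatorname{Hom}_K(\tau,\pi)\otimes\Theta(\pi),\qquad \Theta(\tau)\to\operatorname{Hom}_K(\tau,\Theta(\pi'))\otimes\pi' .$$
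The first, with $\tau$ a type of $\pi$, shows that $\Theta(\pi)$ is finitely generated. The second gives injections
$$\operatorname{Hom}_K(\Theta(\pi'),\tau)\hookrightarrow\operatorname{Hom}_{\mathfrak g'}(\Theta(\tau),\pi')\hookrightarrow\operatorname{Hom}_{K'}(F_\tau,\pi').$$
This proves (1). Since $\pi'$ is admissible, it also shows that $\Theta(\pi')$ is admissible.

Exchanging the two groups, we find that both lifts are finitely generated and admissible. Such modules have finite length [W, Theorem 4.2.1]. This proves Theorem A. ∎

*Remark.* The two surjections also prove the abstract criterion [BLS, Theorem 1.1]. There $\Omega$ is arbitrary, the $F_\tau$ are assumed to exist, and infinitesimal characters are assumed to correspond. One concludes because a module with an infinitesimal character has finite length if it is either finitely generated or admissible [W, 3.4.1, 4.2.1, 5.5.6].

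## 4. The explicit generators

Let $W=A\otimes S^2B\subset R_1$ be the span of the coordinates of $q_1,q_2$. It is fixed by $K$, and $U\otimes W$ is the noncompact part of $\mathfrak{so}_7$.

**Proposition 2.** *As a graded $K\times \mathrm{SL}(A)\times \mathrm{SL}(B)$-module,*
$$R/WR\cong\bigoplus\tau\otimes S^mA\otimes S^nB .$$
*The sum runs over the table, and each summand has degree $m+n+2i+2j$.*

*Proof.* Set $q_1=q_2=0$ and filter by degree in $s$. Passing to the associated graded algebra preserves the module structure and replaces (Q2) by $\omega(Ys,s)=0$. So, as a module, $R/WR$ is a quotient of $(P\otimes Q)/\mathcal I$, where
$$P=\mathbb C[w_1,w_2]/\big((w_\alpha,w_\beta)\big),\qquad Q=\mathbb C[s]/\big(\omega(Ys,s):Y\in\mathfrak l\big),$$
and $\mathcal I$ is generated by the coordinates of the $w_\alpha\cdot s$.

*The factor $P$.* The classical decomposition of harmonic polynomials [KV] is
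$$P_p=\bigoplus_{m+2i=p}S^mA\otimes[m+i,i].$$
A diagram is omitted if its first two columns have total length greater than $d+1$. Thus $i\le1$ for $d=2$. For $d=1$, either $i=0$ or $(m,i)=(0,1)$.

*The factor $Q$.* If $d=1$, then $\mathfrak l=\mathfrak{sp}(\Sigma)$, so $Q=\mathbb C\oplus(B\otimes\Delta)$.

For $d=8,4,2$, the $\mathfrak l$-module $\Sigma$ is respectively $\Sigma_0$, $\Sigma_0\otimes\mathbb C^2$, $\Sigma_0\oplus\Sigma_0^*$, where $\Sigma_0$ is a half-spin module of $\mathfrak{so}(L)$. In the first two cases $S^2\Sigma/\mathfrak l$ has dimension $462$ or $105$, and so is the Cartan square. By Kostant's theorem that the ideal of a highest weight cone is generated by quadrics [P, Ch. 10], $Q_r$ is the $r$-th Cartan power of $\Sigma$. For $d=2$ we have $\mathfrak l=\mathfrak{gl}(\Sigma_0)$, so $Q_r=S^r\Sigma_0\oplus S^r\Sigma_0^*$ for $r>0$. Thus $\mathfrak t$ acts on $Q_r$ through $S^r$ if $d=4$, and by the weights $\pm r$ if $d=2$.

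Restrict the $r$-th Cartan power of a half-spin module from $\mathfrak{so}_{d+4}$ to $\mathfrak{so}(N)=\mathfrak{so}_{d+1}$. Three applications of the interlacing rule give the highest weights
$$\eta=(r/2,\dots,r/2,n/2),\qquad r=n+2j,$$
each with multiplicity $n+1$.

The multiplicity space is $S^nB$. Indeed, a vector of weight $\eta$ is a polynomial in those weight vectors of $\Sigma_0$ whose first $d/2-1$ coordinates are $\frac12$. These span $B\otimes\mathbb C^2$, where $\mathbb C^2$ is the standard module for the last simple root of $\mathfrak{so}(N)$. In
$$S^r(B\otimes\mathbb C^2)=\bigoplus_{n+2j=r}S^nB\otimes S^n\mathbb C^2,$$
the vectors of weight $n$ that are highest for this root have type $S^nB$.

*The mixed relation.* Let $\Gamma=\sum Y_a\otimes Y^a$, summed over dual bases of $\mathfrak{so}(N)$. Normalize the form so that the usual weight coordinates are orthonormal. On $N\otimes\Delta$, modulo the copy of $\Delta$ given by Clifford multiplication, only Cartan components remain, and $\Gamma$ acts on them by $\frac12$. Since the $Y_a$ act by derivations,
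$$(\Gamma-pr/2)(P_p\otimes Q_r)\subset\mathcal I .$$
So only the $pr/2$-eigenspace of $\Gamma$ survives modulo $\mathcal I$.

Take constituents of $P_p$ and $Q_r$ with $\mathfrak{so}(N)$-highest weights $\lambda$ and $\eta$. By the formula for Casimir eigenvalues, the eigenvalues of $\Gamma$ on their tensor product are at most $(\lambda,\eta)$, with equality only on the Cartan component. Moreover,
$$(\lambda,\eta)\le\Big(\sum_a|\lambda_a|\Big)\max_a|\eta_a|\le pr/2 .$$
Hence only the component of highest weight $\lambda+\eta$ can survive, and only if $(\lambda,\eta)=pr/2$. This equality reads as follows.

- For $d=8$, $\lambda=(m+i,i,0,0)$, and it always holds.
- For $d=4$, $\lambda=(m+i,i)$ and $\eta=(r/2,n/2)$, and it means $ij=0$.
- For $d=2$, $\lambda=m+i$ and $\eta=n/2$, and it means $in=ij=mj=0$.
- For $d=1$, $\lambda=\pm m$ and $\eta=\pm n/2$, and it means that the signs agree and $in=0$.

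This is the table. For $d=4$, the $\mathfrak{so}_5$-weight $(a,b)$ is the $\mathrm{Sp}(2)$-weight $(a+b,a-b)$. For $d\le2$, the weights of $\mathrm{SU}(2)$ and $\mathrm{SO}(2)$ are twice those of $\mathfrak{so}(N)$, and the second component of $K$ exchanges opposite central weights.

*Occurrence.* The quadruples with one entry $1$ and the others $0$ give the types $N$, $\Delta$, $\Lambda^2N$ and, for $d>1$, $\Lambda^2\Delta/\mathfrak k$. The first two occur in $R_1$. The others occur in $R_2=S^2V/\mathfrak m$, because the $\mathrm{SL}(A)\times \mathrm{SL}(B)$-invariants are $\Lambda^2N\oplus\Lambda^2\Delta$ in $S^2V$ and $\mathfrak k$ in $\mathfrak m$.

Since $R$ is a domain, products of highest weight vectors show that every type in the table occurs in $R$. Its occurrence of least degree survives in $R/WR$. ∎

**Lemma 3.** *The map $S^3\otimes S^l\to S^2\otimes S^{l+1}$, given by $S^3\subset S^2\otimes S^1$ and multiplication, is onto for $l\ge2$. For $l=1$ its cokernel is one-dimensional.*

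*Proof.* Write $(\xi+t\zeta)^2=e_0+te_1+t^2e_2$ for a basis $\xi,\zeta$ of $S^1$, and put $e_{-1}=e_3=0$. The subspace $S^3$ is spanned by the coefficients of $(\xi+t\zeta)^2\otimes(\xi+t\zeta)$, namely $e_c\otimes\xi+e_{c-1}\otimes\zeta$. So in the cokernel
$$e_c\otimes\xi^a\zeta^b=-e_{c-1}\otimes\xi^{a-1}\zeta^{b+1}\qquad(a\ge1,\ 0\le c\le 3).$$
Iterating in either direction gives $e_c\otimes\xi^a\zeta^b=0$ if $a>c$ or $b>2-c$. One of these holds when $a+b\ge3$. When $a+b=2$, only the three proportional elements $e_c\otimes\xi^c\zeta^{2-c}$ remain, and the cokernel is nonzero by dimension. ∎

*Proof of Theorem B, except its last assertion.* Put $R_t(\tau)=\operatorname{Hom}_K(\tau,R_t)$. By Proposition 2, this vanishes unless $\tau$ is in the table and $t\ge k$. Moreover,
$$R_k(\tau)=S^mA\otimes S^nB,\qquad R_{t+1}(\tau)=W\,R_t(\tau)\quad(t\ge k).$$
By (2), $\Theta(\tau)$ has the stated lowest type and is generated by it over $\mathfrak{so}_7$. An admissible unitarizable module generated by an irreducible type of multiplicity one is irreducible.

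Tensoring Lemma 3 with $A$ gives $\mathfrak p'\cdot S^{d+t}U=S^{d+t+1}U\otimes W$ whenever $d+t\ge2$. For such $t\ge k$,
$$\mathfrak p'\cdot\operatorname{gr}_t\Theta(\tau)=\operatorname{gr}_{t+1}\Theta(\tau).$$
Hence the lowest type generates over $\mathfrak g'$ unless $d=1$ and $k=0$. In that case it suffices to add the cokernel in degree one, which is $S^0\boxtimes S^1$. ∎

*Remark.* An irreducible $\mathfrak{so}_7$-module is determined by an irreducible lowest type $F=S^lU\otimes F_0$ with $l\ge1$. Indeed, it is a quotient of the module generated by $F$ subject to the vanishing of the $S^{l-1}U$-component of $(U\otimes W)F$. The degree $t$ part of that module is symmetric in all $l+t$ factors $U$. So $F$ occurs once, and there is only one irreducible quotient. Thus $\Theta(\tau)$ is the quaternionic representation written $\sigma(\mathrm{Spin}(4,3),(m,n)[d+k+2])$ in [BLS].

## 5. The extra generator in $F_4$ is necessary

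Nothing above depends on this section. Let $d=1$ and $\Theta=\Omega^K$. Let $\Theta^0\supset\Omega_0$ be its space of $\mathrm{SL}(A)$-invariants, and let $\Theta'$ be the $\mathfrak g'$-submodule generated by $\Theta^0$. We show that the copy of $S^0\boxtimes S^1$ in degree one does not lie in $\Theta'$.

By the first fundamental theorem for $\mathrm{SL}(A)$, the $A$-isotypic part of $S(\mathfrak p')$ is $\mathfrak p'\,S(\mathfrak p')^{\mathrm{SL}(A)}$. By Poincaré–Birkhoff–Witt and induction on degree, the $A$-isotypic part of $\Theta'$ is therefore $\mathfrak p'\Theta^0$. So every nonzero $K'$-map $\psi:S^0\boxtimes S^1\to\Theta'$ is obtained by pairing $\mathfrak p'=S^3\boxtimes S^1$ with a nonzero $K'$-map $\phi:S^3\boxtimes S^0\to\Theta^0$.

By Proposition 2, $R^K$ is a quotient of $S(W)$. The $\mathrm{SL}(A)$-invariants of $S(W)$ are the polynomials in $\kappa=[q_1,q_2]\in\mathfrak{sl}(B)$. Hence $\operatorname{gr}\Theta^0$ lies in even degrees, and in degree $2t$ it is a quotient of
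$$S^{2t+1}\otimes S^t(S^2)=S^{2t+1}\otimes(S^{2t}\oplus S^{2t-4}\oplus\cdots).$$
This contains $S^3$ once if $t\ge1$, and not at all if $t=0$. So the leading term of $\phi$ is a nonzero multiple of the binary cubic
$$c^{\,t-1}\,u^2(\kappa u),\qquad c=\langle\kappa u,u\rangle,\quad t\ge1 .$$

Pairing it with the cubic $uq_\alpha$ gives a nonzero multiple of $c^{\,t}\langle q_\alpha u,u\rangle$, as one sees by taking $u$ to be a basis vector. This function is nonzero on the irreducible variety $U\times X$, because the coordinates of $\kappa$ are not in the span of (Q1)–(Q3). Thus $\psi$ has degree $2t+1\ge3$, which proves the claim.

So $\Theta/\Theta'$ is nonzero and finitely generated, and it has an irreducible quotient $\pi'$. This quotient has no $\mathrm{SL}(A)$-fixed vector, so $\operatorname{Hom}_{K'}(S^1\boxtimes S^0,\pi')=0$. But the surjection $\Omega\to\Omega^K\to\pi'$ shows that the trivial $K$-type occurs in $\Theta(\pi')$. Hence (1) fails with $F_\tau=S^1\boxtimes S^0$. This completes the proof of Theorem B. ∎
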